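\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\Hom}{\mathrm{Hom}}
\renewcommand{\arraystretch}{1.25}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}

\title[Mordell-Weil groups of elliptic-elliptic surfaces]{Mordell-Weil groups of elliptic-elliptic surfaces with maximal Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Mordell-Weil groups of elliptic surfaces with $p_g=q=1$ and maximal Picard number. There are thirty, and we realize each by an explicit surface defined over $\Q$. For the twenty-three groups with torsion of order at most three, our surface satisfies the infinitesimal Torelli theorem. For the other seven, no surface does. In particular, every rank from $0$ to $10$ occurs on a surface over $\Q$ with maximal Picard number that satisfies infinitesimal Torelli. Greer and Zhang had obtained the ranks $0$ and $1$.
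\end{abstract}

\maketitle

\section{Introduction}

All elliptic surfaces in this paper are smooth, projective, relatively minimal, and equipped with a zero section. Such a surface $Y\to E$ is \emph{elliptic-elliptic} if $E$ has genus one and the fundamental line bundle has degree one. It then has $p_g=q=1$, Kodaira dimension one, and Picard number $\rho\le h^{1,1}=12$. The Mordell-Weil group $\MW(Y)$, by which we always mean the group of sections over $\C$, has rank at most $10$.

The other elliptic surfaces with $p_g=1$ and a singular fiber are K3 surfaces. Cox \cite{Cox} found their Mordell-Weil groups by transcendental methods. Equations over $\Q$ for every rank were given later, by Kuwata \cite{Kuw} for ranks other than $15$ and by Kloosterman \cite{Klo07} for rank $15$.

For elliptic-elliptic surfaces, Engel, Greer and Ward \cite{EGW} proved that the period map is dominant. Greer and Zhang deduced, non-constructively, that every rank up to $10$ occurs over $\C$ \cite[Proposition 6.6]{GZ}. Their main result \cite[Theorem 1.2]{GZ} is an explicit surface over $\Q$ with $\rho=12$ and rank one that satisfies the infinitesimal Torelli theorem. They also give examples of rank zero, and ask which torsion groups occur \cite[Question 6.7]{GZ}. Recently Alexeev and Zhang \cite{AZ} described the period map by attaching a K3 surface to each elliptic-elliptic surface, and showed that its degree is $121576$. A K3 surface over $\Q$ therefore has no evident reason to come from an elliptic-elliptic surface over $\Q$, and the following question remains.

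\begin{question}
Which groups are Mordell-Weil groups of elliptic-elliptic surfaces over $\Q$ with maximal Picard number? Which of them are compatible with infinitesimal Torelli?
\end{question}

We answer both parts. Write $\Z_n=\Z/n\Z$.

\begin{theorem}\label{mainthm}
The Mordell-Weil group of a complex elliptic-elliptic surface with $\rho=12$ is one of the following thirty groups:
\begin{enumerate}
\item $\Z^r$ $(0\le r\le 10)$,\quad $\Z^r\oplus\Z_2$ $(0\le r\le 6)$,\quad $\Z^r\oplus\Z_3$ $(0\le r\le 4)$;
\item $\Z^r\oplus\Z_4$ $(1\le r\le 3)$,\quad $\Z^r\oplus\Z_2^2$ $(1\le r\le 4)$.
\end{enumerate}
Each is realized by an explicit elliptic-elliptic surface with $\rho=12$, defined over $\Q$. For the groups in \textup{(1)}, this surface satisfies the infinitesimal Torelli theorem. For the groups in \textup{(2)}, infinitesimal Torelli fails on every elliptic-elliptic surface with that Mordell-Weil group.
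\end{theorem}

The surface of Greer and Zhang is the case $\Z\oplus\Z_3$. At the top of the range, $\Z^{10}$ is realized by
\[
y^2=x^3+3ux^2-\tfrac{9}{64018}(x+u)(1+506u-9u^2)+2vx
\]
over the elliptic curve $64018\,v^2=4554u^3+27u^2+1$. We also obtain the analogue of Cox's theorem, which settles the question on torsion.

\begin{corollary}\label{cor_all}
With no assumption on $\rho$, the Mordell-Weil groups of complex elliptic-elliptic surfaces are exactly the groups of Theorem \ref{mainthm} together with $\Z_4$ and $\Z_2^2$.
\end{corollary}

The proof rests on three families in which the associated K3 surface can be recognized from its equation, and in which enough surfaces of Picard number $20$ occur at rational values of the parameters. The passage to the K3 surface is due to Alexeev and Zhang; see also the note of Zheng mentioned in \cite[Remark 1.6]{AZ}.\\

\noindent\textbf{Products of elliptic curves.}
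The two highest ranks come from a family built from the Hesse pencil of a moving cubic.

\begin{theorem}\label{thm_Hesse}
Let $p,q,m\in\Q$ satisfy $pqm(q^2+4p^3)\ne0$, and put $k=36m/(q^2+4p^3)$. Then
\begin{equation}\label{eqn_Hesse}
v^2=k(qu^3+3pu^2+1),\qquad y^2=x^3+3ux^2-k(x+u)(p+qu-p^2u^2)+2vx
\end{equation}
defines an elliptic-elliptic surface $Y$ that satisfies infinitesimal Torelli and has torsion-free Mordell-Weil group. Its Picard number is $10+\operatorname{rank}\Hom(E_1,E_2)$, where $E_1,E_2$ are the elliptic curves whose invariants $J_i=j(E_i)/1728$ satisfy
\begin{equation}\label{eqn_J}
J_1J_2=(1-p/m)^3,\qquad (1-J_1)(1-J_2)=q^2/(4m^3).
\end{equation}
\end{theorem}

\noindent\textbf{Structure of the paper.}
Section \ref{sec_prelim} sets up equations, a test for infinitesimal Torelli, and the associated K3 surface. Section \ref{sec_torsion} shows that no other groups occur. In Section \ref{sec_Hesse} we prove Theorem \ref{thm_Hesse}. Section \ref{sec_cyclic} treats cyclic base changes of rational elliptic surfaces, and Section \ref{sec_two} treats surfaces with a section of order two. Section \ref{sec_rest} supplies the remaining groups and completes the proof of Theorem \ref{mainthm}.

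\section{Preliminaries}\label{sec_prelim}

We refer to \cite{SS} for standard facts on elliptic surfaces, and to \cite[Appendix A, \S3]{Sil} for the rational $j$-invariants with complex multiplication. In birational computations over $\C$ we discard constant factors and squares in equations $y^2=\cdots$.

\subsection{Shioda-Tate formula and heights}
Let $\mu(Y)=\sum_t(n_t-1)$, where $n_t$ is the number of components of the fiber over $t$. This is the total Milnor number of the Weierstrass model. If $r$ is the Mordell-Weil rank, then
\begin{equation}\label{eqn_ST}
\rho(Y)=2+r+\mu(Y).
\end{equation}
If $Y$ is elliptic-elliptic with $N$ singular fibers, all multiplicative, then $\mu(Y)=12-N$. A nonzero torsion section $P$ is disjoint from the zero section, so on an elliptic-elliptic surface the height formula gives
\begin{equation}\label{eqn_height}
\sum_t\operatorname{contr}_t(P)=2.
\end{equation}

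\subsection{Equations and infinitesimal Torelli}
Write the fundamental line bundle as $\mathcal O_E(o)$, and place $o$ at infinity in a Weierstrass equation for $E$. As in \cite[\S2.4]{AZ}, the surface takes the form
\begin{equation}\label{eqn_Y}
E:\ v^2=f(u),\qquad Y:\ y^2=C(x,u)+2v\,\ell(x,u).
\end{equation}
Here $f$ is a squarefree cubic, $C$ has degree three and a nonzero $x^3$ term, and $\deg\ell\le1$. Conversely, for any such $f,C,\ell$, the coefficient of $x^{3-i}$ is a section of $\mathcal O_E(2i\,o)$. If $f,C,\ell$ have rational coefficients, the smooth model is defined over $\Q$.

The surface $Y$ satisfies the \emph{infinitesimal Torelli theorem} if
\[
\phi:H^1(Y,\Theta_Y)\to\Hom\big(H^0(\Omega^2_Y),H^1(\Omega^1_Y)\big)
\]
is injective, where $\Theta_Y$ is the tangent sheaf. The fiber $F$ over $o$ is the canonical divisor. By \cite[Lemma 7.1]{GZ}, if $Y$ is not isotrivial and $F$ is smooth, then $\phi$ is injective exactly when the Kodaira-Spencer map of $Y\to E$ is nonzero at $o$.

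Let $C_\infty(X)$ and $\ell_\infty(X)$ be the cubic part of $C$ and the linear part of $\ell$, evaluated at $(X,1)$.

\begin{lemma}\label{lemma_Torelli}
\textup{(1)} After translating $X$ and dividing by a constant, write $C_\infty=X^3+aX+b$ and $\ell_\infty=a'X+b'$. If $4a^3+27b^2\ne0$ and $2ab'-3a'b\ne0$, then \eqref{eqn_Y} is an elliptic-elliptic surface satisfying infinitesimal Torelli.

\textup{(2)} An elliptic-elliptic surface with $\ell=0$ does not satisfy infinitesimal Torelli.
\end{lemma}

\begin{proof}
The function $w=v/u^2$ is a local parameter at $o$. Put $x=uX$ and divide by $u^3$, which is locally a square. The equation becomes
\[
y^2=C_\infty(X)+2w\,\ell_\infty(X)+O(w^2).
\]
When $F$ is smooth, this deformation is trivial to first order exactly when $(a',b')$ is proportional to $(2a,3b)$. In (1) the Kodaira-Spencer map is therefore nonzero. The fibration is then not isotrivial, so its fundamental line bundle has positive degree, and the equation is minimal. This proves (1).

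For (2), consider the exact sequence
\[
H^1(\Omega_Y^1)\to H^1(\Omega^1_Y(F))\to H^1(F,\Omega^1_Y(F)|_F)\to H^2(\Omega^1_Y)\cong\C.
\]
The first map is dual to $\phi$, so it suffices to show $h^1(F,\Omega^1_Y(F)|_F)\ge2$. If $F$ is smooth, the Kodaira-Spencer map vanishes, the conormal sequence splits, and the bundle is $\mathcal O_F^{\oplus2}$. In general, perturb $C$ while keeping $\ell=0$, so that $F$ becomes smooth. By simultaneous resolution \cite{Art}, after a finite base change $Y$ is the central fiber of a smooth family of these surfaces. The inequality follows by semicontinuity.
\end{proof}

\subsection{The associated K3 surface}
For an irreducible surface $S$, let $T(S)$ be the transcendental part of $H^2(\cdot,\Q)$ of a smooth projective model, viewed as an unpolarized Hodge structure. It is irreducible if $p_g=1$. For an elliptic-elliptic surface $\dim T(Y)=14-\rho(Y)$, so $\rho(Y)=12$ if and only if $\dim T(Y)\le2$. We use three standard facts.
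\begin{enumerate}
\item[(T1)] A dominant rational map $S\dashrightarrow S'$ embeds $T(S')$ in $T(S)$.
\item[(T2)] A genus one fibration and its Jacobian fibration have isomorphic $T$.
\item[(T3)] The base change of an elliptic surface $S$ along a double cover has transcendental part $T(S)\oplus T(S')$, where $S'$ is the corresponding quadratic twist.
\end{enumerate}
The last two hold because $T$ is computed from the variation of Hodge structure on the rational $H^1$ of the smooth fibers \cite{Zuc}; see also \cite[Lemma 2.4]{AZ}.

To the equation \eqref{eqn_Y} attach the family of plane cubics
\[
\Gamma_s=C-sf-\ell^2/s,\qquad s\in\C^*.
\]
Assume that its general member is smooth. Let $K\to\bP^1_s$ be the quadratic twist by $s$ of its Jacobian fibration. This is the K3 surface of \cite[Theorem 4.1]{AZ}. The following is a weak form of \cite[Theorem 1.3]{AZ}. Since we apply it to very special equations, we include a direct proof by the Cayley trick.

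\begin{proposition}\label{prop_K3}
If $\ell\ne0$ and the general $\Gamma_s$ is smooth, then $T(Y)\cong T(K)$.
\end{proposition}

\begin{proof}
Take the Grothendieck group of graded-polarizable rational mixed Hodge structures, modulo the simple objects whose Hodge types all have $|p-q|\le1$. It is free on the remaining simple objects. Let $\tau(V)$ be the class of $\sum(-1)^iH^i_c(V)$, and let $\bL$ denote the twist by $\Q(-1)$. Then $\tau$ is additive in stratifications, vanishes on curves, and equals $[T(V)]$ on an irreducible surface $V$.

Put $F_1=v^2-f$ and $F_2=y^2-C-2v\ell$. For $s\ne0$,
\begin{equation}\label{eqn_Cayley}
F_2-sF_1=y^2-s(v+\ell/s)^2-\Gamma_s.
\end{equation}
The hypersurface $W=\{F_2=sF_1\}\subset\bA^4\times\bA^1$ is the disjoint union of $\bA^4\smallsetminus\{F_1=0\}$ and $\{F_1=F_2=0\}\times\bA^1$. Since $\{F_1=0\}$ is a curve times $\bA^2$, we get $\tau(W)=\bL[T(Y)]$. The fiber of $W$ over $s=0$ contributes nothing: where $\ell\ne0$ one solves for $v$, and where $\ell=0$ it is empty or a curve times $\bA^1$.

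Project the rest of $W$ to $B=\bA^2_{x,u}\times\C^*_s$. Let $Z=\{\Gamma_s=0\}\subset B$, and let a tilde denote the double cover given by $\sqrt s$. Note that $\tau(B)=\tau(\tilde B)=0$. Over $B\smallsetminus Z$, by \eqref{eqn_Cayley}, $W$ is a smooth conic bundle with a copy of $\tilde B\smallsetminus\tilde Z$ removed. By Leray-Hirsch, this part contributes $-(1+\bL)\tau(Z)+\tau(\tilde Z)$. The part over $Z$ is $Z\sqcup(\tilde Z\times\C^*)$, and contributes $\tau(Z)+(\bL-1)\tau(\tilde Z)$. Hence
\[
\tau(W)=\bL\big(\tau(\tilde Z)-\tau(Z)\big)=\bL[T(K)]
\]
by (T2) and (T3).
\end{proof}

\section{Torsion Sections}\label{sec_torsion}

In this section we prove the restrictions in Theorem \ref{mainthm}. They come from the equality $H^0(\mathcal O_E(o))=\C$.

A nonzero torsion section misses the zero section, so its coordinates satisfy $x\in\langle1,u\rangle$ and $y\in\langle1,u,v\rangle$. Suppose that three nonzero torsion sections, not necessarily distinct, sum to zero, and let $\lambda$ be the slope of the line through them. The addition formula gives $\lambda^2\in H^0(\mathcal O_E(2o))$. Hence \emph{$\lambda$ is constant}.

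\begin{proposition}\label{prop_bounds}
Let $Y$ be an elliptic-elliptic surface and let $G$ be the torsion subgroup of $\MW(Y)$. Then $|G|\le4$, and if $|G|=4$ then $\ell=0$. Moreover:
\begin{itemize}
\item $\mu(Y)\ge4$ if $G=\Z_2$, and $\mu(Y)\ge6$ if $G=\Z_3$;
\item $7\le\mu(Y)\le9$ if $G=\Z_4$, and $6\le\mu(Y)\le9$ if $G=\Z_2^2$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $Y$ as $y^2=x^3+Ax+B$ and suppose $|G|\ge4$. For each nonzero $P\in G$ there is a nonzero $Q\in G$ with $Q\ne\pm P$. Both slopes $(y_P\pm y_Q)/(x_P-x_Q)$ are constant, so $y_P,y_Q\in\C[u]$. Solving the equations of $P$ and $Q$ for $A,B$ shows that $A,B\in\C(u)$. Thus $\ell=0$, and $G$ consists of sections of an elliptic surface over the $u$-line with $\deg A\le2$ and $\deg B\le3$. As $A,B$ are not both constant, that surface has an additive fiber at $u=\infty$. Torsion injects into the component group of an additive fiber, so $|G|=4$.

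By the table of local contributions \cite[Chapter 6]{SS}, a section of order $2$ has $\operatorname{contr}_t\le(n_t-1)/2$, and one of order $3$ has $\operatorname{contr}_t\le(n_t-1)/3$. The first two bounds follow from \eqref{eqn_height}.

Let $G=\Z_4$ be generated by $P$, and move $2P$ to $(0,0)$. The line through $2P$ and $P$ is tangent at $P$, so the equation is $y^2=\lambda^2x^2+x(x-a)^2$, with $\lambda\in\C^*$ and $a=x_P$ of degree one in $u$. The singular fibers are multiplicative and lie over $a=0,\lambda^2/4,\infty$. Since $E$ is branched over $\infty$, there are between $3$ and $5$ of them.

If $G=\Z_2^2$, the equation is $y^2=x(x-a)(x-b)$ with $a,b\in\langle1,u\rangle$. If $a,b$ are linearly independent, the singular fibers are multiplicative and lie over three points of $\bP^1_u$, so there are between $3$ and $6$ of them. Otherwise minimality forces two $I_0^*$ fibers, and $\mu(Y)=8$.
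\end{proof}

\begin{lemma}\label{lemma_torsionfree}
Suppose that $\ell$ is nonconstant and does not divide $C$, and that no $\Gamma_s$ is the cube of a linear polynomial. Then $\MW(Y)$ is torsion-free.
\end{lemma}

\begin{proof}
By Proposition \ref{prop_bounds} we need only exclude orders $2$ and $3$. If $(x_0(u),0)$ is a section, then $x-x_0$ divides both $\ell$ and $C$. If a section of order $3$ has abscissa $x_0(u)$, its flex line has constant slope, so
\[
C+2v\ell=c(x-x_0)^3+(L+\sigma v)^2
\]
with $c,\sigma\in\C$ and $L$ of degree at most one in $x,u$. Then $\ell=\sigma L$ and $\Gamma_{\sigma^2}=c(x-x_0)^3$.
\end{proof}

\section{Surfaces from the Hesse Pencil}\label{sec_Hesse}

Let $Y$ be given by \eqref{eqn_Hesse}, so that $\ell=x$. In this section we prove Theorem \ref{thm_Hesse} and realize $\Z^r$ for $r=10,9,7,6,4$.

The polynomials $qu^3+3pu^2+1$ and $h=p+qu-p^2u^2$ are squarefree because $q^2+4p^3\neq0$. After replacing $X$ by $X-1$,
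\[
C_\infty=X^3+(kp^2-3)X+2,\qquad \ell_\infty=X-1.
\]
Here $2ab'-3a'b=-2kp^2\ne0$, and $(3-kp^2)^3\ne27$ since $kp^2$ is real and nonzero. So Lemma \ref{lemma_Torelli}(1) applies.

\subsection{The cubics $\Gamma_s$}
For a ternary cubic $G$, let $H(G)=\det(\frac16\partial_i\partial_jG)$. Normalize its invariants $a(G),b(G)$ of degrees $4,6$ so that $W_{a,b}=y^2z-x^3-axz^2-bz^3$ has invariants $a,b$. Under a linear substitution $g$, the quantities $H,a,b$ acquire the factors $(\det g)^2,(\det g)^4,(\det g)^6$. The Jacobian of a smooth $G$ is $W_{a(G),b(G)}$ \cite{AKM}. The use of the Hessian to produce families of elliptic curves follows \cite{RS,Fis}.

Put $\sigma=-ks$ and $G=x^3+3ux^2+\sigma(qu^3+3pu^2z+z^3)$. At $z=1$ we have $H(G)=\sigma^2(x+u)h-\sigma x^2$, and so
\[
\Gamma_s=G-k\sigma^{-2}H(G).
\]
The cubic $X^3+\sigma z^3+3(c_1X+c_2z)u^2+eu^3$ has invariants
\[
a=-27\sigma c_1c_2,\qquad b=-\tfrac{27}4\sigma(\sigma e^2+4\sigma c_1^3+4c_2^3).
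\]
Our $G$ has this form, with $X=x+u$ and $(c_1,c_2,e)=(-1,\sigma p,2+\sigma q)$. Setting $\xi=3s$ and $\beta=q-3m\xi$, we find
\[
a(G)=27p\sigma^2,\qquad b(G)=-27\sigma^3\beta.
\]
For $s\ne0$ the discriminant of $G$ is a unit times $\delta=\beta^2+4p^3$, which has simple zeros. So $G$ is smooth or has exactly one node, and locally in $s$ it has a holomorphically varying smooth flex. We can therefore bring it locally to Weierstrass form by a substitution $g$. Rescaling $(y,z)$ to $(\lambda y,\lambda^{-2}z)$, we may assume $(\det g)^2=-1/(3\sigma)$. Then $G\circ g=W:=W_{3p,\beta}$ and $\Gamma_s\circ g=W-9H(W)/\xi$. Since $9H(W)=xy^2+3px^2+3\beta x-3p^2$ at $z=1$, the curve $\Gamma_s=0$ becomes
\begin{equation}\label{eqn_star}
(x-\xi)y^2+\xi x^3+3px^2+3(p\xi+\beta)x+\xi\beta-3p^2=0.
\end{equation}
This cubic has three distinct points at infinity, so it is not a triple line. Also $x\nmid C$. By Lemma \ref{lemma_torsionfree}, $\MW(Y)$ is torsion-free.

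At $x=\xi$ the left side of \eqref{eqn_star} equals
\[
D(\xi)=\xi^4+6p\xi^2+4\beta\xi-3p^2=\xi^4+6(p-2m)\xi^2+4q\xi-3p^2.
\]
When $D(\xi)=0$, it factors as
\[
(x-\xi)\Big(y^2+\xi\big(x+\tfrac{\xi^2+3p}{2\xi}\big)^2\Big),
\]
which is a triangle if $\xi^2\ne-p$. For fixed general $p,\beta$, these are the four triangles of the Hesse pencil of $W$, each a triple zero of the discriminant. Comparing leading coefficients in $\xi$, we see that the discriminant of \eqref{eqn_star} is a constant times $\delta D^3$.

\subsection{Transcendental cohomology}
The following completes the proof of Theorem \ref{thm_Hesse}, since $\dim T(E_1\times E_2)=4-\operatorname{rank}\Hom(E_1,E_2)$.

\begin{proposition}
$T(Y)\cong T(E_1\times E_2)$.
\end{proposition}

\begin{proof}
Since $(\det g)^2$ is a constant times $1/s$, the Jacobian of \eqref{eqn_star} is the twist by $s$ of the Jacobian of $\Gamma_s$. As \eqref{eqn_star} has the point $(0:1:0)$, it is a model of $K$. With $t=x-\xi$ it reads
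\begin{equation}\label{eqn_K}
ty^2=3mt^2+\big(x^3+(3p-15m)x+q\big)t-D(x).
\end{equation}
Now consider Kuwata's surface \cite{Kuw}
\[
S:\quad y^2=X^3+3(p-m)X+q+w^3+m^3/w^3.
\]
Put $\theta=w+m/w$, $z=w-m/w$ and $x=X+\theta$. Over $\C(x)$, $S$ is the intersection of quadrics
\[
y^2=R(\theta):=3x\theta^2-3(x^2+p)\theta+x^3+3(p-m)x+q,\qquad z^2=\theta^2-4m.
\]
Its Jacobian is given by the determinant of the pencil \cite{AKM}, namely
\[
y^2=\lambda\operatorname{disc}_\theta\big(R(\theta)+\lambda(\theta^2-4m)\big).
\]
For $\lambda=-3t/4$, this discriminant is three times the right side of \eqref{eqn_K}. Hence $T(Y)\cong T(K)\cong T(S)$ by Proposition \ref{prop_K3} and (T2).

Finally, after rescaling, $S$ is a triple cover of Inose's surface
\[
y^2=X^3-3AX-2B+w+1/w,\qquad A=1-p/m,\quad B^2=q^2/(4m^3).
\]
By \cite{Ino,Shi06}, the latter has transcendental part $T(E_1\times E_2)$, where $J_1J_2=A^3$ and $(1-J_1)(1-J_2)=B^2$. We conclude by (T1) and the irreducibility of $T(Y)$.
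\end{proof}

\subsection{Reducible fibers}

\begin{proposition}\label{prop_mu}
Suppose that no root of $D$ satisfies $\xi^2=-p$. If $D$ has $N$ distinct roots, of which $N'$ satisfy $\xi^2=-9p$, then $\mu(Y)=12-3N+N'$.
\end{proposition}

\begin{proof}
The canonical fiber is smooth, so $\mu(Y)$ is the total Milnor number of the affine surface $F_1=F_2=0$. At a singular point we have $dF_2=s\,dF_1$ for a unique $s$. Here $s\ne0$, since otherwise $x=0$ and $u$ would be a multiple root of $uh(u)$. Taking $F_1$ as a local coordinate shows that these points correspond to the singular points of the hypersurface $F_2=sF_1$, with the same Milnor numbers. By \eqref{eqn_Cayley} they correspond in turn to those of the surface $\{\Gamma_s=0\}\subset\bP^2\times\C^*$. This surface is smooth along $z=0$, because there $\partial\Gamma_s/\partial s$ vanishes only when $u=0$, where $\Gamma_s\ne0$.

Thus $\mu(Y)$ is the total Milnor number of the projective family \eqref{eqn_star} over $\xi\ne0$. A fiber where $\delta D^3$ vanishes to order at most one contributes nothing. A triangle where it vanishes to order $\nu$ resolves to an $I_\nu$ fiber and contributes $\nu-3$. The formula follows from the congruence
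\[
16\xi^2\delta\equiv(\xi^2+p)^3(\xi^2+9p)\pmod D.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop_table1}
The following members of \eqref{eqn_Hesse} have $\rho=12$ and the stated Mordell-Weil groups.
\[
\begin{array}{c|c|c|c|c}
(p,q,m)&j(E_1),\ j(E_2)&D(\xi)&\mu&\MW\\\hline
(9,4554,9)&0,\ -12288000&\xi^4-54\xi^2+18216\xi-243&0&\Z^{10}\\
(-1,11,-1)&0,\ 54000&(\xi+3)(\xi^3-3\xi^2+15\xi-1)&1&\Z^9\\
(-55,1078,9)&-32768,\ -32768&(\xi-11)^2(\xi-3)(\xi+25)&3&\Z^7\\
(-16,196,9)&8000,\ 8000&(\xi-2)^2(\xi-12)(\xi+16)&4&\Z^6\\
(1,2,1)&0,\ 0&(\xi-1)^3(\xi+3)&6&\Z^4
\end{array}
\]
\end{proposition}

\begin{proof}
The second column solves \eqref{eqn_J}. In each row $E_1,E_2$ have complex multiplication by orders in the same field, so $\rho=12$. The value of $\mu$ comes from Proposition \ref{prop_mu}, and the rank from \eqref{eqn_ST}. In the first row, $D$ has no purely imaginary root, and it is squarefree because $\xi D'-D=3(\xi^2-9)^2$ and $D(\pm3)\ne0$. In the second row the cubic factor is irreducible over $\Q$.
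\end{proof}

\section{Cyclic Base Change of a $IV^*$ Fiber}\label{sec_cyclic}

Greer and Zhang pull back one rational elliptic surface with a $IV^*$ fiber along varying triple covers. Here we keep the cover cyclic and vary the rational surface. For $c,n,d\in\Q$ with $nd\ne0$, consider
\begin{equation}\label{eqn_cyclic}
v^2=u^3+n,\qquad y^2=2x^3+(3x+c+v)^2+(d-1)u^3.
\end{equation}
We have $\ell=3x+c$, $C_\infty=2X^3+d$ and $\ell_\infty=3X$, so Lemma \ref{lemma_Torelli}(1) applies. Moreover
\[
\Gamma_s=g_s(x)+(d-s)u^3,\qquad g_s=2x^3+(1-1/s)(3x+c)^2+(1-s)n.
\]
The discriminant of $g_s$ is $-108(s-1)^2Q(s)/s^3$, where
\[
Q(s)=s(ns-c^2)^2+2c(s-1)(9ns-c^2)-27n(s-1)^2.
\]
A cubic $g(x)+eu^3$ has invariants $a=0$ and $b=e^2\operatorname{disc}(g)/4$. Therefore
\begin{equation}\label{eqn_Kcyclic}
K:\quad y^2=x^3+(s-1)^2(s-d)^2Q(s).
\end{equation}

\begin{lemma}\label{lemma_singular}
Let $P$ have degree $7$ and roots of multiplicity at most $5$. The K3 surface $y^2=x^3+P(w)$ has Picard number $20$ if $P$ has two distinct roots, or if $P$ is one of
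\begin{gather*}
P_1=w^2(w-64)^3(w+125)^2,\qquad P_2=w(w-25)^2(w-16)^4,\\
P_3=w(w-25)^2(w-27)^4.
\end{gather*}
\end{lemma}

\begin{proof}
There is a $II^*$ fiber at infinity, so there is no torsion. A root of multiplicity $i$ adds $2i-2$ to $\mu$. Thus $\mu=18$ for two distinct roots, and $\mu=16$ for three. The Mordell-Weil group is a module over $\Z[\zeta_3]$, so in the second case one nonzero section suffices. We have
\begin{align*}
(w-64)(w^3+102w^2+381w+64000)^2&=(w+125)(w^2+5w-1280)^3-12^3\,7^7w^2,\\
(w^3-30w^2+165w+80)^2&=(w-25)(w-16)^2(w-1)^3+6^6w,\\
(w^4-60w^3+1110w^2-5660w-3375)^2&=(w-27)^2(w^2-22w+25)^3\\
&\qquad+48^3w(w-25)^2.
\end{align*}
The first identity is the $j$-map of a modular subgroup of index seven studied by Atkin and Swinnerton-Dyer \cite{ASD}. Multiply the three identities by $(w-64)^3(w+125)^2$, $(w-25)^2(w-16)^4$ and $(w-27)^4$, respectively. Each then expresses a square as a cube plus a nonzero constant times $P_i$, which gives the section.
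\end{proof}

\begin{proposition}\label{prop_table2}
The following members of \eqref{eqn_cyclic} have $\rho=12$ and the stated Mordell-Weil groups.
\[
\begin{array}{c|c|c|c}
(c,n,d)&Q\text{ up to a constant}&\text{reducible fibers}&\MW\\\hline
(9,81,-47/16)&(s-1)(3s+1)^2&I_3&\Z^8\\
(11,81,5/9)&(9s-5)^2(81s+19)&I_6&\Z^5\\
(1,1,5)&(s-1)(s-5)^2&I_6+I_3&\Z^3\\
(-9/2,-81/4,1)&(3s-1)^2(s+8)&3I_3&\Z^4\oplus\Z_3\\
(9,81,1)&(s-1)(3s+1)^2&I_9&\Z^2\oplus\Z_3\\
(1,1,1)&(s-1)(s-5)^2&I_9+I_3&\Z_3
\end{array}
\]
\end{proposition}

\begin{proof}
In rows 3, 5 and 6, the polynomial in \eqref{eqn_Kcyclic} has two distinct roots. In rows 1, 2 and 4 it becomes a multiple of $P_1$, $P_2$ and $P_3$ under $w=48s+16$, $w=(81s+19)/4$ and $w=3s+24$. So $\rho(Y)=12$ by Lemma \ref{lemma_singular} and Proposition \ref{prop_K3}.

The surface $Y$ is the base change, along $u^3=v^2-n$, of the rational elliptic surface
\[
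y^2=d\,(v+\ell/d)^2+g_d(x)
\]
over the $v$-line. The singular points of this affine surface correspond to the multiple roots of $g_d$. In row 1 there are none. In rows 2 and 3, $x=-2$ is a double root, giving an $A_1$ point over $v=-9$ and $v=1$ respectively. In the last three rows $g_d=2x^3$, giving an $A_2$ point, in a fiber of type $I_3$, over $v=-c$.

Over a branch point $v=\pm\sqrt n$ the fiber is $y^2=2x^3+(3x+t)^2$ with $t=c\pm\sqrt n$. It is nodal for $t=0,2$ and smooth otherwise. An $I_\nu$ fiber pulls back to $I_{3\nu}$ at a branch point and to $3I_\nu$ elsewhere. This gives the third column, and hence the ranks.

If $d=1$, then $x=0$ gives a section of order $3$, and Proposition \ref{prop_bounds} excludes further torsion. In the first three rows $g_d$ is not a cube, so no $\Gamma_s$ is a cube, and Lemma \ref{lemma_torsionfree} applies.
\end{proof}

The last row recovers the extremal surface $Y_0$ of \cite[\S4]{GZ}.

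\section{Surfaces with a Section of Order Two}\label{sec_two}

\subsection{The family}
Let $\gamma=\sum\gamma_iu^i\in\Q[u]$ be a cubic with $\gamma_0\gamma_3\ne0$. Put $\eta=\gamma_0+\gamma_1$, $L=1+\eta u$, and
\[
f=-\gamma_3u^3-\frac{uL^2}{4\gamma_0},\qquad b=\gamma_2u^2+uL-\frac{L^2}{4\gamma_0}.
\]
Let $b_2$ be the coefficient of $u^2$ in $b$. Call $\gamma$ \emph{admissible} if $\eta^2+4\gamma_0\gamma_3\ne0$ and $b_2\ne0,1$. Then $f$ is a squarefree cubic, and we define $Y_\gamma$ by
\[
v^2=f,\qquad y^2=x(x^2+2ux+b+2v).
\]
Here $C_\infty=X(X^2+2X+b_2)$ is squarefree and $\ell_\infty=X$. The second quantity in Lemma \ref{lemma_Torelli}(1) equals $2b_2/3$, so $Y_\gamma$ satisfies infinitesimal Torelli. Its torsion group is $\Z_2$ by Proposition \ref{prop_bounds}.

For a cubic polynomial $g$, let $\mu(g)$ be the total Milnor number of the projective plane curve $(u-1)z^2+g(u)=0$. It is $3$ minus the number of distinct roots of $g$, increased by $2$ if $g(1)=0$.

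\begin{proposition}\label{prop_two}
We have $\mu(Y_\gamma)=4+\mu(\gamma)+\mu(\gamma-u^2)$, and $K$ is birational to
\begin{equation}\label{eqn_Ktwo}
y^2=s(u-1)\big(s^2+2us+\gamma(u)\big).
\end{equation}
\end{proposition}

\begin{proof}
Homogenize $b$ and $f$ to forms of degrees $2$ and $3$ in $u,z$. By construction,
\begin{equation}\label{eqn_identity}
b-f-z=\gamma(u)+(u-1)\frac{(z+\eta u+2\gamma_0)^2}{4\gamma_0}.
\end{equation}
In the affine chart $x=s$ of $\bP^2$ we have $\Gamma_s/s=s^2+2us+b-f-z$. By \eqref{eqn_identity}, the general $\Gamma_s$ is smooth and birational to $y^2=(u-1)(s^2+2us+\gamma)$. This curve has a rational point at $u=1$, and \eqref{eqn_Ktwo} follows.

The discriminant of $Y_\gamma$ is a constant times $(b+2v)^2(b+2v-u^2)$. The two factors have no common zero, since $f(0)=0\ne b(0)$. So all singular fibers are multiplicative, and $\mu(Y_\gamma)=12-N_1-N_2$, where $N_1$ and $N_2$ count the distinct roots of the quartics $b^2-4f$ and $(b-u^2)^2-4f$.

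The cubic curve $b-f-z=0$ is smooth at the origin and contains no line through it. Projection from the origin makes it a double cover of $\bP^1$ with branch divisor $b^2-4fz=0$. Its total Milnor number is therefore $4-N_1$, and this equals $\mu(\gamma)$ by \eqref{eqn_identity}. Subtracting $u^2$ from $b$ and $\gamma$ gives $4-N_2=\mu(\gamma-u^2)$.
\end{proof}

\subsection{Two K3 surfaces attached to a product}
For $i=1,2$, let $E_i$ be the curve $y^2=(x^2-k_i^2)(x-1)$, where $k_i^2+k_i'^2=1$ and $k_ik_i'\ne0$. Put $a=k_1k_2$ and $a'=k_1'k_2'$, and define
\begin{align*}
S'_{a,a'}:&\quad y^2=(P^2-a^2)(Q^2-a'^2)(P-Q+1),\\
S''_{a,a'}:&\quad y^2=(\xi-1)(A-\xi^2)\big(A-(a+a')^2\big)\big(A-(a-a')^2\big).
\end{align*}

\begin{lemma}\label{lemma_product}
$T(S'_{a,a'})\cong T(S''_{a,a'})\cong T(E_1\times E_2)$.
\end{lemma}

\begin{proof}
By the cubic resolvent, the Jacobian of $y^2=c(x^2-p^2)((x+r)^2-q^2)$ is
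\begin{equation}\label{eqn_resolvent}
y^2=c(\theta^2-4p^2q^2)(\theta+p^2+q^2-r^2).
\end{equation}
On the Kummer surface of $E_1\times E_2$, put $t=(x_2-1)/(x_1-1)$ and $x=tx_1$. It becomes
\[
y^2=t(x^2-t^2k_1^2)\big((x+1-t)^2-k_2^2\big).
\]
Apply \eqref{eqn_resolvent} with $\theta=2tP$. The Jacobian is $y^2=(P^2-a^2)(P-Q+1)$, where $2Q=k_1'^2t+k_2'^2/t$. Since $Q^2-a'^2$ is a square in $\C(t)$, this surface dominates $S'$. The surface $S'$ is a double plane branched along six lines with at most triple points, so it has $p_g=1$. By (T1), (T2) and irreducibility, $T(S')\cong T(E_1\times E_2)$.

Next fiber $S'$ by $\xi=Q-P$. By \eqref{eqn_resolvent}, with $A=\theta+a^2+a'^2$, its Jacobian is $S''$.
\end{proof}

We have $j(E_i)=(h_i+16)^3/h_i$, where $h_i=64k_i^2/k_i'^2$. For each of the following choices, $E_1$ and $E_2$ have complex multiplication by the same field, so $\dim T(S')=\dim T(S'')=2$.
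\begin{equation}\label{eqn_CM}
\begin{array}{c|c|c|c}
k_1,\ k_2&h_1,\ h_2&j(E_1),\ j(E_2)&(a,a')\\\hline
(15\pm8\sqrt3)/33&104\pm60\sqrt3&54000,\ 54000&(1/33,\,16/33)\\
1/3,\ 1/3&8,\ 8&1728,\ 1728&(1/9,\,8/9)\\
1/\sqrt2,\ 1/\sqrt2&64,\ 64&8000,\ 8000&(1/2,\,1/2)\\
1/3,\ \sqrt8/3&8,\ 512&1728,\ 66^3&(\sqrt8/9,\,\sqrt8/9)
\end{array}
\end{equation}

\subsection{Members with maximal Picard number}
Let $\lambda_1\ne\lambda_2$ be rational, and put $e=\lambda_1-\lambda_2$ and $\alpha=u-1$. Take
\begin{equation}\label{eqn_gamma}
\gamma=\tfrac1e(\alpha-\lambda_2)\big((\alpha-1)^2+4\lambda_1\big),\quad\text{so that}\quad
\gamma-u^2=\tfrac1e(\alpha-\lambda_1)\big((\alpha-1)^2+4\lambda_2\big).
\end{equation}

\begin{lemma}\label{lemma_KM}
If $\{-\lambda_2/e,\,-(\lambda_2+\frac14)/e\}=\{(a+a')^2,(a-a')^2\}$, then the surface \eqref{eqn_Ktwo} has transcendental part $T(S''_{a,a'})$.
\end{lemma}

\begin{proof}
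The substitution $s=c(\alpha-\lambda_2)/\alpha$ turns \eqref{eqn_Ktwo} into
\[
y^2=c\big(U^2+V(\alpha-\lambda_1)\big),\qquad U=\alpha^2-\alpha+2\lambda_1+ec,\quad V=ec^2+4ec+4\lambda_1.
\]
View this as a curve over $\C(c)$. On the untwisted curve $y^2=U^2+V(\alpha-\lambda_1)$, put $y=U+V/(2B)$. We get the quadratic equation $U-B(\alpha-\lambda_1)+V/(4B)=0$ in $\alpha$, with discriminant $\Phi/B$, where
\[
\Phi=(B+1)^2(B-4\lambda_1)-ec^2-4ec(B+1).
\]
So the Jacobian of the fibration by $c$ is $y^2=cB\Phi$. Setting $c=2(B+1)(\xi-1)$ gives
\[
y^2=(\xi-1)B(B+1)(B-4\lambda_2-4e\xi^2),
\]
which is $S''_{a,a'}$ with $B=4\lambda_2+4eA$. Now apply (T2).
\end{proof}

\begin{proposition}\label{prop_table3}
For $1\le r\le6$ there is an admissible $\gamma$ with $\rho(Y_\gamma)=12$ and $\MW(Y_\gamma)\cong\Z^r\oplus\Z_2$.
\end{proposition}

\begin{proof}
For $r\ge2$, use \eqref{eqn_gamma} with the following parameters.
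\[
\begin{array}{c|c|c|c|c}
(\lambda_1,\lambda_2)&(a,a')&\mu(\gamma)&\mu(\gamma-u^2)&r\\\hline
(-27/8,\ 225/256)&(1/33,\,16/33)&0&0&6\\
(25/8,\ -289/256)&(1/33,\,16/33)&0&1&5\\
(-1/4,\ 49/128)&(1/9,\,8/9)&2&0&4\\
(0,\ -81/128)&(1/9,\,8/9)&1&2&3\\
(-1/4,\ 0)&(1/2,\,1/2)&3&1&2
\end{array}
\]
Put $M=(1+\lambda_1)(1+\lambda_2)$ and $N=1-\lambda_1\lambda_2$. Then $e\gamma_0=-4M$, $e\eta=4N$, $e\gamma_2=-5-\lambda_2$ and $e\gamma_3=1$. So $\gamma$ is admissible when
\[
M\ne0,\qquad N^2\ne M,\qquad N^2/M+4N-5\notin\{\lambda_1,\lambda_2\},
\]
and this holds in each row. By Proposition \ref{prop_K3}, Lemma \ref{lemma_KM} and \eqref{eqn_CM}, we have $\rho=12$. The values of $\mu$ are read off from \eqref{eqn_gamma}, and Proposition \ref{prop_two} gives $r=6-\mu(\gamma)-\mu(\gamma-u^2)$.

For $r=1$, take $\gamma=-(u-1)^2(8u+1)/27$, so that $\gamma-u^2=-(2u+1)^3/27$. It is admissible, with $\eta^2+4\gamma_0\gamma_3=1/9$ and $b_2=3/4$, and $\mu(Y_\gamma)=4+3+2$. Over the $u$-line, \eqref{eqn_Ktwo} is the K3 surface
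\[
y^2=x\big(x^2+2u(u-1)x+(u-1)^2\gamma\big).
\]
It has fibers $III^*,I_4^*,I_2,I_3$ at $u=\infty,1,-\frac18,-\frac12$, so its Picard number is $20$.
\end{proof}

\section{The Remaining Groups}\label{sec_rest}

\subsection{Small rank}

\begin{proposition}\label{prop_small}
Each of $0$, $\Z$, $\Z^2$, $\Z_2$ and $\Z^3\oplus\Z_3$ is the Mordell-Weil group of an elliptic-elliptic surface over $\Q$ with $\rho=12$ that satisfies infinitesimal Torelli.
\end{proposition}

\begin{proof}
In each case we give $C_\infty$ and $\ell_\infty$, to which Lemma \ref{lemma_Torelli}(1) applies, and show that $r+\mu\ge10$. By \eqref{eqn_ST} equality holds and $\rho=12$. Discriminants are given up to a constant.

\emph{The trivial group.} Take $v^2=u(u+1)^3-u^4$ and $y^2=x^3-3u(u+1)x+2uv$. Then $C_\infty=X^3-3X$ and $\ell_\infty=1$. The discriminant is $u^6$, and the only singular fiber is of type $I_6^*$. Its local contributions are $0,1,\frac52$, so there is no torsion by \eqref{eqn_height}. Surfaces with a single $I_6^*$ fiber are classical; see \cite{ShS}.

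\emph{The group $\Z$.} Take $v^2=u^3+1$ and $y^2=x^3-3tx+2t^2$, with $t=(v+1)/2$. Then $C_\infty=X^3+\frac12$ and $\ell_\infty=-\frac34X$. The discriminant is $t^3(t-1)$, so the singular fibers are $III^*$ and $I_3$, and $\mu=9$. The nonzero local contributions are $\frac32$ and $\frac23$, so there is no torsion. A nonzero section is $(0,\sqrt2\,t)$.

\emph{The group $\Z^2$.} Put $P=u^2-2u-\frac45$, $\ell=3u+1$ and $x_0=(8u+1)/5$. Take
\[
v^2=f=x_0^3-3Px_0-\ell^2=-\tfrac8{125}(11u^3-24u^2+12u+8),\qquad y^2=x^3-3Px+2v\ell.
\]
Then $f$ is squarefree, $C_\infty=X^3-3X$ and $\ell_\infty=3$. The discriminant is $P^3-f\ell^2=u^5(u+\frac{42}{125})$. The reducible fibers are $2I_5$, so $\mu=8$. Torsion injects into the product $\Z_5^2$ of the component groups, so it is trivial by Proposition \ref{prop_bounds}. The automorphism $(x,y,v)\mapsto(-x,iy,-v)$ makes $\MW$ a $\Z[i]$-module. The section $(x_0,v+\ell)$ thus gives $r\ge2$.

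\emph{The group $\Z_2$.} Take $v^2=u^4-(u-1)^4$ and $y^2=x\big(x^2+2ux+(u^2+v)/2\big)$. Then $C_\infty=X(X^2+2X+\frac12)$ and $\ell_\infty=X/4$. The discriminant is $(u^2+v)^2(u^2-v)$, so the singular fibers are $I_8$ and $I_4$, a configuration found in \cite[\S9]{Klo04}. The torsion group is $\Z_2$ by Proposition \ref{prop_bounds}.

\emph{The group $\Z^3\oplus\Z_3$.} Take
\[
15v^2=u^3+3u^2+6u+15,\qquad y^2=2x^3+15(x+t)^2,\quad t=1-u+v.
\]
Then $C_\infty=2X^3+1$ and $\ell_\infty=15(X-1)$. The torsion group is $\Z_3$, and its nonzero elements have $x=0$. The discriminant is $t^3(9t-10)$, and the norm of $t$ to $\C(u)$ is $-u(u-6)^2/15$. So there are fibers $I_3$ and $I_6$, and $\mu\ge7$.

By \eqref{eqn_Cayley}, a line $x=x_0(u)$ contained in $\Gamma_s$ gives a section with $y=\sqrt s\,(v+\ell/s)$. We have
\[
\tfrac12\Gamma_{75}=(x+2)^3-12u(x+2)-2u^3-32=\prod_{\theta^3=2}(x+2-\theta u-2\theta^2),
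\]
and $\Gamma_{-225}$ contains the line $x=-2u-8$. These give non-torsion sections $P_\theta$ and $P'$. The three $P_\theta$ are collinear, so they sum to zero. The Galois group of $\Q(i,\sqrt3,\sqrt[3]2)$ over $\Q(i,\sqrt3)$ permutes them cyclically and fixes $P'$. Hence the $P_\theta$ span the two-dimensional irreducible rational representation of $\Z_3$, and $P'$ is independent of them. So $r\ge3$.
\end{proof}

\subsection{Torsion of order four}
These surfaces have $\ell=0$. Our examples are rational double covers of K3 surfaces, of the kind discussed in \cite[\S1.2]{AZ}.

\begin{proposition}\label{prop_four}
Each group in Theorem \ref{mainthm}\textup{(2)} is realized over $\Q$ with $\rho=12$.
\end{proposition}

\begin{proof}
Put
\[
f_1=u(u^2-1),\qquad f_2=(u-1)(9u-7)(25u-23),\qquad f_3=u(32u^2-81),
\]
and let $S_r$ be the K3 surface $y^2=f_r(u)(x^2-1)(x-u)$. The substitution $A=u^{-2}$, $\xi=x/u$ maps $S_1$ and $S_3$ dominantly to $S''_{a,a}$, with $a=1/2$ and $a=\sqrt8/9$ respectively. With $x=33P$ and $u=33(Q-1)$, the surface $S'_{1/33,16/33}$ is
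\[
y^2=(u+17)(u+49)(x^2-1)(x-u).
\]
Applying $t\mapsto(t+3)/(t-1)$ to both $x$ and $u$ turns it into $S_2$. By \eqref{eqn_CM}, (T1) and irreducibility, $\dim T(S_r)=2$ for $r=1,2,3$.

Let $Y_r$ be the base change of the rational surface $y^2=(x^2-1)(x-u)$ to $v^2=f_r(u)$. By (T3), $\rho(Y_r)=12$. There are $r+2$ singular fibers, all multiplicative, lying over $u=\pm1,\infty$. Hence $\MW(Y_r)\cong\Z^r\oplus\Z_2^2$.

The surface $y^2=x^2+x(x-t)^2$ over the same base, with $t=(1-u)/8$, is $2$-isogenous to $Y_r$. It has the same rank and Picard number, and $(t,t)$ has order $4$. By Proposition \ref{prop_bounds}, it realizes $\Z^r\oplus\Z_4$.

Finally, pull back the rational surface $y^2=(u-2)(x^2-1)(x-u)$ to the curve $v^2=(u-2)f_3(u)$. The result has singular fibers $6I_2$, so it is elliptic-elliptic, and its transcendental part is $T(S_3)$. It realizes $\Z^4\oplus\Z_2^2$.
\end{proof}

\subsection{Proof of the main theorem}

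\begin{proof}[Proof of Theorem \ref{mainthm}]
If $\rho=12$, then $r=10-\mu$, and Proposition \ref{prop_bounds} leaves only the listed groups. That proposition and Lemma \ref{lemma_Torelli}(2) show that infinitesimal Torelli fails whenever the torsion has order four. The groups in (2) are realized by Proposition \ref{prop_four}.

The torsion-free groups come from Proposition \ref{prop_table1} for $r=4,6,7,9,10$, from Proposition \ref{prop_table2} for $r=3,5,8$, and from Proposition \ref{prop_small} for $r=0,1,2$. The groups $\Z^r\oplus\Z_2$ come from Propositions \ref{prop_table3} and \ref{prop_small}. The groups $\Z^r\oplus\Z_3$ come from Proposition \ref{prop_table2} for $r=0,2,4$, and from Proposition \ref{prop_small} for $r=3$. For $\Z\oplus\Z_3$ we take the surface of \cite[Theorem 1.2]{GZ}, whose torsion group is $\Z_3$ by \cite[Proposition 5.5]{GZ}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_all}]
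In general $r\le10-\mu$, so by Proposition \ref{prop_bounds} it remains to realize $\Z_2^2$ and $\Z_4$. For a general cubic $f$, the K3 surface $y^2=f(u)(x^2-1)(x-u)$ has fibers $3I_0^*+3I_2$, so $\mu=15$. These fibrations have three moduli. A K3 surface has only countably many elliptic fibrations, and K3 surfaces with $\rho\ge18$ lie in countably many families of dimension at most two. So the rank is zero for very general $f$.

The rational surface $y^2=(x^2-1)(x-u)$ has fibers $I_2^*+2I_2$, and also has rank zero. Its base change to $v^2=f(u)$ therefore has Mordell-Weil group $\Z_2^2$. The $2$-isogenous surface from the proof of Proposition \ref{prop_four} has group $\Z_4$.
\end{proof}

\end{document}
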